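\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lb}{\underline{L}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{rem}[lm]{Remark}
\numberwithin{equation}{section}

\title[The largest critical exponent for damped wave equations]
{The largest critical exponent for nonlinear wave equations with scale-critical damping in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-negative damping of size $1/|x|$ is expected to lower the critical exponent of the 3D semilinear wave equation. We show that it can also raise the exponent above the Strauss value $1+\sqrt2$, and we find the exact limit of this effect. If the damping $\mu/|x|$ is switched off inside a paraboloid, then small solutions blow up for every given $p<3$, once $\mu$ is large. For $3<p\le5$ small solutions are global for every non-negative scale-critical damping, with no assumption of smallness, symmetry or angular regularity.
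\end{abstract}
\maketitle

\section{Introduction}

This paper deals with small solutions of
\begin{align}
&(\partial_t^2+D(x)\partial_t-\Delta)u=|u|^p\quad\mbox{in }(0,T)\times\R^3,\label{1.1}\\
&u(0,x)=\ve f(x),\quad \partial_tu(0,x)=\ve g(x)\quad\mbox{for }x\in\R^3,\label{1.2}
\end{align}
where $p>1$ and $D\ge0$.

Denote by $p_0(n)$ the Strauss exponent, that is, the positive root of $(n-1)p^2-(n+1)p-2=0$. When $D=0$, the value $p_0(3)=1+\sqrt2$ separates blow-up from global existence, both for compactly supported data (John \cite{John}) and for rapidly decreasing data (Asakura \cite{Asa}).

For the linear equation, the work of Mochizuki \cite{Moc} and Matsumura \cite{Mat} singles out the decay rate $|x|^{-1}$ of $D$ as a borderline. If $D\sim\jb{x}^{-\alpha}$ with $0\le\alpha<1$, the critical exponent drops to $1+2/(3-\alpha)$ (Ikehata, Todorova and Yordanov \cite{ITY}). For short range damping it stays at $p_0(3)$; see \cite{LLTW,AMW2}.

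On the borderline, Georgiev, Kubo and Wakasa \cite{GKW} found a shift from $p_0(3)$ down to $p_0(5)$. They treated radial solutions, with $D=2/|x|$ for large $|x|$ and a matching potential; see also \cite{KK}. For $D=\mu/|x|$, Ikeda and Sobajima \cite{IS} proved blow-up up to $p_0(3+\mu)$ for a range of $\mu$. Lai, Liu, Tu and Wang \cite{LLTW} extended this to radial $D$ with $|x|D(x)\to\mu$, and conjectured that the critical exponent is $\max\{p_0(3+\mu),2\}$. Global existence was proved by Sobajima \cite{Sob} for $\mu\ge3$ and $2<p<3$ in an exterior domain; he notes that his method also covers $D=\mu/\jb{x}$ in the whole space. Recently Adamson, Metcalfe and Wang \cite{AMW1} obtained it above $p_0(3+\mu)$ for small $\mu$.

In all of these results the damping either helps or is negligible. Since it only removes energy, one may expect that it never pushes the exponent above $p_0(3)$. We ask how large the exponent can be when all that is known is the sign and the scaling of $D$:
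\begin{equation}\label{H}
0\le D(x)\le M\jb{x}^{-1},\qquad |x\cdot\nabla D(x)|\le M\jb{x}^{-1}
\end{equation}
for some $M>0$. Here $D$ is measurable and $x\cdot\nabla D$ is taken in the sense of distributions. The answer is not $1+\sqrt2$ but the conformal exponent $3$ (cf.\ \cite{LS}). Small solutions are global for all $D$ in this class if $3<p\le5$, and this fails for every $p<3$.

The failure is seen in an explicit example. Fix $a_0\in C^\infty([0,\infty))$ with $0\le a_0\le1$, such that $a_0=0$ on $[0,1]$, $a_0>0$ on $(1,\infty)$ and $a_0=1$ on $[2,\infty)$. Put
\begin{equation}\label{Dmu}
D_\mu(x)=\frac{\mu\,a_0(|x|-x_1)}{|x|}.
\end{equation}
This function is smooth, satisfies \eqref{H}, and equals $\mu/|x|$ outside a paraboloid. Thus $|x|D_\mu(x)\to\mu$ in every direction but one. Let $1+\sqrt2<p<3$ and let $\mu$ be large. Then small solutions are global for $D=0$ and for $D=\mu/\jb{x}$, but we shall see that they can blow up for $D=D_\mu$. As far as we know, this is the first example in which a non-negative damping destroys small data global existence. We also know of no earlier global existence theorem for the whole class \eqref{H}.

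The reason for the blow-up is that a strong damping reflects waves which hit it at a grazing angle, as in the hollow waveguides of optics \cite{MS}. The paraboloid therefore carries a wave which decays almost like $t^{-1/2}$, instead of the rate $t^{-1}$ of free waves or the rate $t^{-2}$ found in \cite{GKW}. This wave oscillates, so the usual arguments based on positivity do not apply to it. We work instead with a train of many oscillations. Up to a certain time the nonlinear term is negligible because the solution is small. From that time on it is negligible on average over the train, because of a bound that every global solution must obey. The guided wave therefore survives, and it eventually violates that same bound.

Section 2 introduces the guided wave and contains the statements, Theorems \ref{thB}, \ref{thC} and \ref{thG}. The two blow-up theorems are proved in Section 3, and global existence in Section 4. An eigenvalue problem used in Section 2 is solved in the appendix.

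\section{Formulation of the problem and Results}

We write $x=r\omega$ with $r=|x|$, $\partial=(\partial_t,\nabla)$, $u[t]=(u(t),\partial_tu(t))$ and $p'=p/(p-1)$. The norm of $L^k(\R^3)$ is $\|\cdot\|_k$, and $\|\cdot\|=\|\cdot\|_2$. Throughout, $\chi$ is a smooth non-increasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We set
$$
P=\partial_t^2+D\partial_t-\Delta,\qquad P^*=\partial_t^2-D\partial_t-\Delta .
$$
Solutions are taken in
$$
C([0,T);H^1)\cap C^1([0,T);L^2)\cap L^p_{\rm loc}([0,T);L^{2p}).
$$
As $D$ is bounded, local existence, uniqueness and finite speed of propagation are standard for $1<p\le5$. The lifespan is denoted by $T^*(\ve)$.

Both parts of the paper use the inequality
\begin{equation}\label{Sob}
\|z\|_6^3\lesssim\|\partial_rz\|\left(\|r^{-1}\nabla_\omega z\|^2+\|r^{-1}z\|^2\right),
\end{equation}
in which all norms may be taken over $\{r\ge\rho\}$ for any $\rho\ge0$. To see it, apply the embedding $W^{1,1}(S^2)\subset L^2(S^2)$ to $|z|^3$. This gives $\|z\|^6_{L^6(S^2)}\lesssim\|z\|^4_{L^4(S^2)}\|z\|^2_{H^1(S^2)}$. Now multiply by $r^2$, integrate in $r$, and use $r^2\|z\|^4_{L^4(S^2)}\le4\|z\|_6^3\|\partial_rz\|$.

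Let now $D=D_\mu$ and $a=\mu a_0$. As in the Coulomb problem, we pass to parabolic coordinates
$$
\xi=r-x_1,\qquad \eta=r+x_1,\qquad q=t-x_1 .
$$
For functions symmetric about the $x_1$-axis we have
$$
dx=\pi r\,d\xi\,d\eta,\qquad
\Delta=\frac2r\left(\partial_\xi\xi\partial_\xi+\partial_\eta\eta\partial_\eta\right).
$$
Since $\partial_1\xi=-\xi/r$ and $\partial_1\eta=\eta/r$, a function $h=h(q,\xi,\eta)$ satisfies
\begin{equation}\label{Pstar}
\frac r2P^*h=\partial_q\Big(\eta\partial_\eta-\xi\partial_\xi-\frac{a(\xi)}2\Big)h
-\partial_\xi(\xi\partial_\xi h)-\partial_\eta(\eta\partial_\eta h).
\end{equation}
Separation of variables leads to
\begin{equation}\label{ode}
(\xi Z')'-\lambda\xi Z'-\lambda\Big(\frac{1+a(\xi)}2-\beta\Big)Z=0 .
\end{equation}
For $a=0$ it has the solution $Z=1$, $\beta=1/2$, which corresponds to a spherical wave. The next lemma, proved in the appendix, shows that a strong damping makes $\Re\beta$ small.

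\begin{lm}\label{mode}
For every $\delta_0>0$ there is $\mu_0\ge1$ with the following property. Let $\mu\ge\mu_0$, let $Q$ be sufficiently large, and put $\lambda=i+1/Q$. Then there are $\beta\in{\mathbb C}$ and a solution $Z\in C^\infty([0,\infty))$ of \eqref{ode} such that $0<\Re\beta<\delta_0$ and
$$
|\beta|\le C,\qquad |Z|+|\xi Z'|\le C\jb{\xi}^{-2},\qquad
\Big|\int_0^\infty e^{-\lambda\xi}Z^2\,d\xi\Big|\ge C^{-1},
$$
where $C$ is independent of $Q$.
\end{lm}

Let ${\sf U}(A,b,z)$ be Tricomi's confluent hypergeometric function. We recall from \cite[Chapter 13]{DLMF} that it is entire in $A$ and holomorphic in $|\arg z|<\pi$, that it solves Kummer's equation $zy''+(b-z)y'-Ay=0$, and that
\begin{equation}\label{Tri}
{\sf U}(A,1,z)=z^{-A}(1+O(|z|^{-1})),\qquad \partial_z{\sf U}(A,1,z)=O(|z^{-A-1}|)
\end{equation}
for $|z|\ge1$ and $|\arg z|\le3\pi/4$, locally uniformly in $A$. The \emph{guided wave} is
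\begin{equation}\label{Phi}
\Phi=e^{\lambda(t-r)}Z(\xi)N(\eta),\qquad
N(\eta)=\lambda^{\beta+1/2}\,{\sf U}(\beta+\tfrac12,1,\lambda\eta).
\end{equation}
The functions $X=e^{-\lambda\xi/2}Z$ and $Y=e^{-\lambda\eta/2}N$ satisfy
\begin{equation}\label{XY}
(\xi X')'=\Big(\frac{\lambda^2\xi}4+\frac{\lambda a}2-\lambda\beta\Big)X,\qquad
(\eta Y')'=\Big(\frac{\lambda^2\eta}4+\lambda\beta\Big)Y .
\end{equation}
Since $\Phi=e^{\lambda t}XY$, we get $P\Phi=0$ for $\eta>0$. Moreover,
\begin{equation}\label{Nas}
N(\eta)=\eta^{-\beta-1/2}(1+O(\eta^{-1}))\quad\mbox{for }\eta\ge1,
\end{equation}
uniformly in $Q$. By \eqref{XY}, all derivatives of $Z$ and $N$ grow at most polynomially. Hence
\begin{equation}\label{data}
(f,g)=(1-\chi(2x_1))\Re\Phi[0]
\end{equation}
is a pair of smooth functions which decay exponentially together with all their derivatives.

Our two blow-up results read as follows.

\begin{thm}\label{thB}
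Let $\delta_0>0$, $\mu\ge\mu_0(\delta_0)$ and $1<p<3/(1+2\delta_0)$. Let $D=D_\mu$, and let $(f,g)$ be given by \eqref{data} with $Q$ sufficiently large. Then for all small $\ve>0$ the solution of \eqref{1.1}--\eqref{1.2} blows up in finite time, and
$$
T^*(\ve)\le C\ve^{-1/\gamma_0},\qquad \gamma_0=\frac{3-p}{2(p-1)}-\delta_0>0 .
$$
\end{thm}

\begin{thm}\label{thC}
For every $1<p<3$ there are $D$ satisfying \eqref{H} and $f,g\in C_0^\infty(\R^3)$ such that $T^*(\ve)<\infty$ for all $0<\ve\le1$.
\end{thm}

In the opposite direction we have

\begin{thm}\label{thG}
Let $D$ satisfy \eqref{H}, and let $3<p\le5$. There is $\ve_0=\ve_0(M,p)>0$ such that, whenever
$$
\|f\|+\|\jb{x}\nabla f\|+\|\jb{x}g\|\le1,\qquad 0<\ve\le\ve_0,
$$
the problem \eqref{1.1}--\eqref{1.2} has a global solution with $|u|^p\in L^1(0,\infty;L^2)$.
\end{thm}

\begin{rem}
By Theorems \ref{thC} and \ref{thG}, the supremum of the critical exponents over the class \eqref{H} is exactly $3$. By Theorems \ref{thB} and \ref{thG}, the critical exponent of $D_\mu$ for rapidly decreasing data tends to $3$ as $\mu\to\infty$. We do not decide the case $p=3$, nor the exact exponent for a fixed $\mu$.
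\end{rem}

\section{Blow-up}

In this section $D=D_\mu$, and $\delta_0,\mu,p$ are as in Theorem \ref{thB}. Implicit constants may depend on these, but not on $Q$ or $\ve$. We first take $Q$ large, and then $\ve$ small depending on $Q$. Put
$$
\delta=\Re\beta,\qquad \gamma=\frac{3-p}{2(p-1)}-\delta=p'-\frac32-\delta,\qquad
\sigma=\frac{3-p}2-p\delta .
$$
Then $\gamma>\gamma_0$, and $\sigma$ is bounded below by a positive constant. As $p>1$, we can fix $\nu$ with
\begin{equation}\label{nu}
\frac{p+1}{2p(p-1)}<\nu<\frac1{p-1}.
\end{equation}
We define $T$ by
\begin{equation}\label{T}
\ve T^\gamma=Q^{-\nu}.
\end{equation}
The first inequality in \eqref{nu} will control the solution before the time $T$, and the second one after it. The whole argument takes place in
$$
\Pi=\{(t,x);\ t\ge0,\ x_1\ge t+1\}.
$$
This set contains the backward light cones of its points. Its sections are denoted by $\Pi_t$.

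We start with a weighted energy estimate. The multiplier combines the $r$-weight of Dafermos and Rodnianski \cite{DR} with a weight in $t-r$, as in Alinhac \cite{Ali}. Let
$$
w=e^{(r-t)/Q},\qquad L=\partial_t+\partial_r,\qquad \Lb=\partial_t-\partial_r .
$$
For a function $v$ we put $\phi=rv$ and define ${\mathcal E}(t)={\mathcal E}(v[t])\ge0$ by
$$
{\mathcal E}^2=\iint w\Big[\Big(\mu+\frac rQ\Big)|L\phi|^2+\mu|\Lb\phi|^2
+\Big(2\mu+\frac rQ\Big)\frac{|\nabla_\omega\phi|^2}{r^2}\Big]dr\,d\omega .
$$

\begin{lm}\label{weighted}
Suppose $Pv=G$ for $t_0\le t\le T$, with $G$ supported in $\Pi$. Then, with time norms taken over $[t_0,T]$,
\begin{equation}\label{we1}
\sup{\mathcal E}\lesssim{\mathcal E}(t_0)+\|w^{p/2}G\|_{L^1L^2}+\|(Q+t)^{1/2}w^{p/2}G\|_{L^2L^2}.
\end{equation}
Moreover,
\begin{align}
&\|\partial v(t)\|_{L^2(\Pi_t)}+Q^{-1}\|v(t)\|_{L^2(\Pi_t)}\lesssim{\mathcal E}(t),\label{we2}\\
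&\|w^{p/2}|v(t)|^p\|_{L^2(\Pi_t)}\lesssim Q\,(Q+t)^{-(p-1)/2}{\mathcal E}(t)^p.\label{we3}
\end{align}
\end{lm}

\begin{proof}
By density we may assume that $v$ is smooth and compactly supported in $x$. Multiply the equation
$$
\Lb L\phi-r^{-2}\Delta_\omega\phi=rG-D\phi_t
$$
by $w[(\mu+r/Q)L\phi+\mu\Lb\phi]=w(2\mu\phi_t+Q^{-1}rL\phi)$ and integrate. We have $Lw=0$ and $\Lb w=-2w/Q$, and the boundary terms at $r=0$ cancel. Hence
\begin{align*}
\frac12\frac d{dt}{\mathcal E}^2&+\iint\frac wQ\Big[\Big(\mu+\frac12+\frac rQ\Big)|L\phi|^2
+\Big(\mu+\frac12\Big)\frac{|\nabla_\omega\phi|^2}{r^2}\Big]dr\,d\omega\\
&=\iint w\,(rG-D\phi_t)\Big(2\mu\phi_t+\frac rQL\phi\Big)dr\,d\omega .
\end{align*}
Since $0\le rD\le\mu$,
$$
-D\phi_t\Big(2\mu\phi_t+\frac rQL\phi\Big)\le\frac{r|L\phi|^2}{8Q^2},\qquad
rG\cdot\frac rQL\phi\le\frac{r|L\phi|^2}{2Q^2}+\frac r2(rG)^2 .
$$
The terms with $L\phi$ are absorbed by the left hand side, and we obtain
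$$
\frac d{dt}{\mathcal E}^2\lesssim\|w^{1/2}G\|\,{\mathcal E}+\|(rw)^{1/2}G\|^2 .
$$
On $\Pi$ we have $w\ge1$ and $r\lesssim(Q+t)w^{p-1}$. This gives \eqref{we1}.

Next, the identity $Q^{-1}\int w\phi^2dr=-2\int w\phi\phi_r\,dr$ yields $\int w\phi^2dr\le4Q^2\int w\phi_r^2dr$. Therefore $z=w^{1/2}v$ satisfies
$$
Q^{-1}\|z\|+\|\partial_rz\|+\|w^{1/2}\partial_tv\|+\|(1+r/Q)^{1/2}r^{-1}\nabla_\omega z\|\lesssim{\mathcal E},
$$
and \eqref{we2} follows. On $\{r\ge t\}$, this bound and Hardy's inequality give
$$
\|r^{-1}\nabla_\omega z\|^2+\|r^{-1}z\|^2\lesssim\frac Q{Q+t}\,{\mathcal E}^2 .
$$
By \eqref{Sob}, $\|z\|_6^3\lesssim Q(Q+t)^{-1}{\mathcal E}^3$ there. Now \eqref{we3} is a consequence of $\|z\|_{2p}^p\le\|z\|^{(3-p)/2}\|z\|_6^{3(p-1)/2}$.
\end{proof}

Theorems \ref{thB} and \ref{thC} both rest on the following assertion.

\begin{prop}\label{key}
Let $Q$ be sufficiently large. There is $C_Q>0$ such that the following holds for all small $\ve>0$, with $T_*=C_Q\ve^{-1/\gamma}$. Let $0\le t_0\le|\log\ve|^5$, and let $h\in H^1\times L^2$ satisfy ${\mathcal E}(h)\le\ve^p$ at the time $t_0$. Then there is no
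$$
u\in C([t_0,T_*];H^1)\cap C^1([t_0,T_*];L^2)
$$
which solves \eqref{1.1} in $\Pi$ and satisfies $u[t_0]=\ve\Re\Phi[t_0]+h$ on $\Pi_{t_0}$.
\end{prop}

We suppose that such a solution exists, and we choose $C_Q$ so that $T_*=4Q^{1/\gamma}T$. The first step shows that $u$ follows the guided wave up to the time $T$.

\begin{lm}\label{follow}
For $t_0\le t\le T$ we have
$$
\|\partial_t(u-\ve\Re\Phi)(t)\|_{L^2(\Pi_t)}\lesssim\ve\,Q^{1/2-\nu(p-1)}\,T^{-\delta}.
$$
\end{lm}

\begin{proof}
On $\Pi$ we have $r\le\eta\le2r$, so that $|\Phi|\lesssim w^{-1}\jb{\xi}^{-2}r^{-1/2-\delta}$. Since $dx=2\pi r\,d\xi\,dr$ and $\delta>0$,
\begin{equation}\label{lin}
\|w^{p/2}|\Phi|^p\|^2_{L^2(\Pi_t)}
\lesssim\int_{t+1}^\infty w^{-p}r^{1-p(1+2\delta)}dr\lesssim Q(1+t)^{2\sigma-2}.
\end{equation}
Let $v_0=0$, and define $v_{j+1}$ on $[t_0,T]\times\R^3$ by
$$
Pv_{j+1}={\bf 1}_\Pi\,|\ve\Re\Phi+v_j|^p,\qquad v_{j+1}[t_0]=h .
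$$
Put $E_j=\sup_{[t_0,T]}{\mathcal E}(v_j[t])$. For small $\ve$ the time $T$ is as large as we like in comparison with $Q$. Then \eqref{we1}, \eqref{we3} and \eqref{lin} give
$$
E_{j+1}\le C_1\ve^pQ^{1/2}T^\sigma+C_1QT^{(3-p)/2}E_j^p .
$$
By \eqref{T} and the first inequality in \eqref{nu}, the quantity
$$
QT^{(3-p)/2}\big(\ve^pQ^{1/2}T^\sigma\big)^{p-1}=Q^{(p+1)/2-\nu p(p-1)}
$$
is small for large $Q$. By induction, for all $j$,
$$
E_j\le2C_1\ve^pQ^{1/2}T^\sigma=2C_1\ve\,Q^{1/2-\nu(p-1)}T^{-\delta}.
$$
In particular, $v_j(t)$ is bounded in $H^1(\Pi_t)$, by \eqref{we2}.

It remains to identify the limit. Let $d_j(t)$ be the norm of $(u-\ve\Re\Phi-v_j)[t]$ in $H^1(\Pi_t)\times L^2(\Pi_t)$. The energy inequality in $\Pi$ and the embedding $H^1\subset L^{2p}$ give $d_{j+1}(t)\le C'\int_{t_0}^td_j(s)\,ds$, with $C'$ independent of $j$. Hence $d_j\to0$, and the lemma follows from \eqref{we2}.
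\end{proof}

The second step is a local bound, valid for any solution. It comes from the test function method (see e.g.\ \cite{MP}), applied on the sets
$$
K_\tau=\{-3Q\le q\le-2Q,\ \ \xi\le2Q,\ \ \tau\le\eta\le2\tau\}.
$$

\begin{lm}\label{univ}
For $T/2\le\tau\le T_*/2$ we have
$$
\iint_{K_\tau}|u|^p\,dx\,dt\lesssim(Q\tau)^{2-p'},\qquad
\iint_{K_\tau}|u|\,dx\,dt\lesssim(Q\tau)^{3-p'}.
$$
\end{lm}

\begin{proof}
Take a non-negative cut-off $\zeta=\zeta_1(q/Q)\zeta_2(\xi/Q)\zeta_3(\eta/\tau)$, equal to $1$ on $K_\tau$ and supported in
$$
\{-4Q\le q\le-Q,\ \ \xi\le3Q,\ \ \tau/2\le\eta\le3\tau\}.
$$
As $t=q+(\eta-\xi)/2$, this set lies in $\Pi\cap\{t_0<t<T_*\}$ for small $\ve$. On it $r\sim\tau$, and its volume is $\sim(Q\tau)^2$. For an integer $m\ge2p'$, the formula \eqref{Pstar} gives $|P^*\zeta^m|\lesssim(Q\tau)^{-1}\zeta^{m/p}$. Thus
$$
\iint|u|^p\zeta^m=\iint u\,P^*\zeta^m
\lesssim(Q\tau)^{-1+2/p'}\Big(\iint|u|^p\zeta^m\Big)^{1/p}.
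$$
This is the first bound. The second one follows by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\theta\in C_0^\infty((-3,-2))$ with $\int\theta=1$, and put
$$
\psi=\theta(q/Q)\,\chi(\xi/Q)\,e^{-\lambda q}Z(\xi)\,\eta^{\beta-1/2}.
$$
Note that $|e^{-\lambda q}|\sim1$ on the support of $\psi$. We claim that
\begin{equation}\label{psi}
|\psi|\lesssim\jb{\xi}^{-2}\eta^{\delta-1/2},\qquad
|P^*\psi|\lesssim Q^{-1}\eta^{\delta-3/2}\qquad\mbox{for }\eta\ge Q .
\end{equation}
The first bound is clear. For the second, insert $\psi$ into \eqref{Pstar}. By \eqref{ode}, the only terms that remain are $-\partial_\eta(\eta\partial_\eta\psi)$ and those in which a derivative falls on $\theta(q/Q)$ or $\chi(\xi/Q)$. By Lemma \ref{mode}, each of them is $O(Q^{-1}\eta^{\delta-1/2})$.

Choose $T'\in2^{\mathbb N}T$ with $Q^{1/\gamma}T\le T'\le2Q^{1/\gamma}T$. Let
$$
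k(\eta)=\chi(2\eta/T')-\chi(2\eta/T).
$$
This function rises from $0$ to $1$ on $[T/2,T]$, and it falls back to $0$ on $[T'/2,T']$. By \eqref{Pstar} and \eqref{psi},
$$
P^*(k\psi)=\frac{2\eta}r\,k'(\eta)\,\partial_t\psi+O(Q^{-1}\eta^{\delta-3/2}).
$$
The support of $k\psi$ is covered by the sets $K_\tau$ with $\tau=T/2,\,T,\,2T,\dots,T'/2$. We use the identity
$$
\iint|u|^pk\psi\,dx\,dt=\iint u\,P^*(k\psi)\,dx\,dt
$$
and estimate its terms by Lemma \ref{univ}. On $K_\tau$, the left hand side and the error term contribute at most a constant times
$$
\tau^{\delta-1/2}(Q\tau)^{2-p'}+Q^{-1}\tau^{\delta-3/2}(Q\tau)^{3-p'}=2Q^{2-p'}\tau^{-\gamma}.
$$
The term with $k'$ on $[T'/2,T']$ is $O(Q^{3-p'}(T')^{-\gamma})=O(Q^{2-p'}T^{-\gamma})$. After an integration by parts in $t$, the only remaining term is $-J(u)$, where
$$
J(v)=\iint_{T/2\le\eta\le T}\partial_tv\;\frac{2\eta}r\,k'(\eta)\,\psi\,dx\,dt .
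$$
Summing over $\tau$ and using \eqref{T}, we obtain
\begin{equation}\label{J1}
|J(u)|\lesssim Q^{2-p'}T^{-\gamma}=\ve\,Q^{1+\nu-1/(p-1)}.
\end{equation}

We now compare $u$ with the guided wave. In the integral $J$ we have $T/8\le t\le T$ and $|\eta k'/r|\lesssim1/T$. For fixed $t$ and $\xi$, the variable $\eta$ ranges over an interval of length at most $2Q$. So by \eqref{psi}, the $L^2$ norm of $\psi(t)$ on this region is $O(Q^{1/2}T^\delta)$. Lemma \ref{follow} therefore gives
\begin{equation}\label{J2}
|J(u-\ve\Re\Phi)|\lesssim\ve\,Q^{1-\nu(p-1)}.
\end{equation}

Finally, $t-r=q-\xi$, so that \eqref{Phi} and \eqref{Nas} yield
$$
\partial_t\Phi\cdot\psi=\lambda\,\theta(q/Q)\,\chi(\xi/Q)\,e^{-\lambda\xi}Z(\xi)^2\,\eta^{-1}(1+O(\eta^{-1})).
$$
Since $dx\,dt=\pi r\,d\xi\,d\eta\,dq$,
$$
J(\Phi)=2\pi\lambda Q\Big(\int_0^\infty\chi(\xi/Q)e^{-\lambda\xi}Z^2d\xi+O(T^{-1})\Big).
$$
Hence $|J(\Phi)|\gtrsim Q$ by Lemma \ref{mode}. In $J(\overline\Phi)$ the integral in $q$ is $\int\theta(q/Q)e^{-2iq}dq=O(1)$, and the other integrals are bounded. Consequently
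$$
|J(\ve\Re\Phi)|\gtrsim\ve\,Q .
$$
Since $0<\nu<1/(p-1)$, this contradicts \eqref{J1} and \eqref{J2} for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Apply Proposition \ref{key} with $t_0=0$ and $h=0$, and recall that $\gamma>\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Given $p$, fix $\delta_0$, $\mu$ and $Q$ as above. We shall place rescaled copies of the paraboloid in infinitely many directions.

For large $\kappa$ put $\ve_\kappa=\exp(-\kappa^{1/4})$ and
$$
\chi_\kappa(x)=\big(1-\chi(2(x_1-\kappa))\big)\,\chi\big(2(r-\kappa)/\sqrt\kappa\big).
$$
Let $\ve_\kappa\le\ve'\le2\ve_\kappa$. On $\Pi_\kappa$, the data $\ve'\chi_\kappa\Re\Phi[\kappa]$ differ from $\ve'\Re\Phi[\kappa]$ by
$$
h=-\ve'\big(1-\chi(2(x_1-\kappa))\big)\big(1-\chi(2(r-\kappa)/\sqrt\kappa)\big)\Re\Phi[\kappa].
$$
This pair is supported in $r\ge\kappa+\sqrt\kappa/2$. Hence, for large $\kappa$,
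$$
{\mathcal E}(h)\le C\kappa^Ce^{-\sqrt\kappa/(4Q)}\le(\ve')^p .
$$
Also $\kappa\le|\log\ve'|^5$. Thus Proposition \ref{key} applies to these data, with $t_0=\kappa$.

Now make the substitution $u\mapsto\kappa^{2/(p-1)}u(\kappa+\kappa t,\kappa x)$, and rotate the $x_1$-axis to a unit vector $e$. The damping becomes
$$
D_{\kappa,e}(x)=\mu\,a_0\big(\kappa(|x|-x\cdot e)\big)/|x| .
$$
The data $\ve_\kappa\chi_\kappa\Re\Phi[\kappa]$ become a pair $F_{\kappa,e}\in C_0^\infty\times C_0^\infty$, supported in the cap
$$
\{x\cdot e\ge1,\ \ |x|\le1+\kappa^{-1/2}\}.
$$
Each $C^m$ norm of $F_{\kappa,e}$ is at most a power of $\kappa$ times $\ve_\kappa$, so it tends to $0$ as $\kappa\to\infty$. We have shown that, for $1\le s\le2$, the equation with damping $D_{\kappa,e}$ and data $sF_{\kappa,e}$ has no solution for all time in $\{x\cdot e\ge t+1\}$.

Take distinct unit vectors $e_j$, $j\ge0$, none of which is a limit point of the others. Choose $\kappa_j$ so large that this conclusion holds and that, with $F_j=F_{\kappa_j,e_j}$ and $\rho_j=\kappa_j^{-1/2}$,
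\begin{itemize}
\item $\|F_j\|_{C^j}\le4^{-j}$;
\item the support of $F_j$ does not meet $\{x\cdot e_i\ge1\}$ for $i\ne j$;
\item the cones $\{|x|-x\cdot e_j\le4\rho_j|x|\}$ meet only at the origin.
\end{itemize}
Define
$$
(f,g)=\sum_j2^jF_j,\qquad
D=\big(1-\chi(2|x|)\big)\sum_j\chi\Big(\frac{|x|-x\cdot e_j}{\rho_j}\Big)D_{\kappa_j,e_j}.
$$
Then $f,g\in C_0^\infty$. The terms of $D$ have disjoint supports, and they satisfy \eqref{H} with a common constant. Hence $D$ satisfies \eqref{H}.

Given $0<\ve\le1$, choose $j$ with $1\le2^j\ve\le2$. On $\{x\cdot e_j\ge1\}$ the data $\ve(f,g)$ equal $2^j\ve F_j$. By finite speed of propagation, the restriction of the solution to $\{x\cdot e_j\ge t+1\}$ is supported in $|x|\le t+1+\rho_j$. There we have $|x|\ge1$ and $|x|-x\cdot e_j\le\rho_j$, so that $D=D_{\kappa_j,e_j}$. The solution therefore cannot be global.
\end{proof}

\section{Small data global existence}

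In this section $D$ is any function satisfying \eqref{H}, and constants depend only on $M$ and the exponents. We put $\ell_T=\log(2+T)$. We use two known estimates for $\Box=\partial_t^2-\Delta$ on $[0,T]\times\R^3$. The first is the estimate of Keel--Smith--Sogge type \cite{KSS}, in the inhomogeneous form of \cite[Lemma 3.2]{HWY}:
\begin{equation}\label{KSS}
\|\partial v\|_{L^\infty L^2}+\ell_T^{-1/2}\|\jb{x}^{-1/2}\partial v\|_{L^2L^2}
\lesssim\|\partial v(0)\|+\ell_T^{1/2}\|\jb{x}^{1/2}\Box v\|_{L^2L^2}.
\end{equation}
The second is the Strichartz estimate $\|v\|_{L^mL^k}\lesssim\|\partial v(0)\|$ for $\Box v=0$ (see \cite{GV}), which holds when
\begin{equation}\label{adm}
\frac1m+\frac3k=\frac12,\qquad 2<m\le\infty .
\end{equation}

\begin{lm}\label{LE}
If $Pv=G$ on $[0,T]$, then
\begin{equation}\label{le1}
\|\partial v\|_{L^\infty L^2}+\|\jb{x}^{-1/2}\partial v\|_{L^2L^2}
\lesssim\ell_T^2\big(\|\partial v(0)\|+\|\jb{x}^{1/2}G\|_{L^2L^2}\big).
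\end{equation}
If $G=0$ and \eqref{adm} holds, then $\|v\|_{L^mL^k}\lesssim\ell_T^{1/2}\|\partial v(0)\|$.
\end{lm}

\begin{proof}
Let $B$ be the left hand side of \eqref{le1}, and let $A$ be the expression in parentheses. The energy identity gives
$$
\|D^{1/2}\partial_tv\|_{L^2L^2}^2\lesssim A^2+AB .
$$
We have $\Box v=G-D\partial_tv$ and $\jb{x}^{1/2}D\lesssim D^{1/2}$. So \eqref{KSS} yields $B\lesssim\ell_T(A+\sqrt{AB})$, which proves \eqref{le1}.

If $G=0$, the energy identity shows that $\|\jb{x}^{1/2}\Box v\|_{L^2L^2}\lesssim\|\partial v(0)\|$. As $m>2$, the Christ--Kiselev lemma \cite{CK} combines the energy bound in \eqref{KSS} with the Strichartz estimate to give
$$
\|v\|_{L^mL^k}\lesssim\|\partial v(0)\|+\ell_T^{1/2}\|\jb{x}^{1/2}\Box v\|_{L^2L^2}.
$$
This proves the second assertion.
\end{proof}

The logarithms will be compensated by a decay estimate. Rotations cannot be commuted with $P$, so we use only the scaling vector field, in the spirit of Klainerman and Sideris \cite{KS}. We apply it to the time integral of the solution, a device due to Morawetz in the form used by Ikehata and Matsuyama \cite{IM}.

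\begin{lm}\label{decay}
Let $Pu=0$, where $u[0]=(u_0,u_1)$ is supported in $|x|\le R$, $R\ge1$, and $\|\partial u(0)\|\le1$. Then
$$
\|u(t)\|\lesssim R,\qquad \|u(t)\|_6^3\lesssim\ell_t^4\,\frac R{R+t}.
$$
\end{lm}

\begin{proof}
Put $b=u_1+Du_0$. By Hardy's inequality, $\|b\|\lesssim1$ and $\|u_0\|\lesssim R$. Let $h=\Delta^{-1}b$. Then $\|\nabla h\|\lesssim\|b\|_{6/5}\lesssim R$. From $\Delta(x\cdot\nabla h)=\nabla\cdot(xb)-b$ we also get $\|\nabla(x\cdot\nabla h)\|\lesssim R$.

The function $W=h+\int_0^tu\,ds$ satisfies
$$
\partial_tW=u,\qquad \Delta W=\partial_tu+Du .
$$
Thus $PW=0$ and $\|\partial W(0)\|\lesssim R$. The energy inequality and \eqref{le1} give
$$
\|u(t)\|\lesssim R,\qquad \|\jb{x}^{-1/2}u\|_{L^2(0,t;L^2)}\lesssim\ell_t^2R .
$$
Let $\tau=t+R$, $S=\tau\partial_t+x\cdot\nabla$ and $\Psi=SW$. Then
$$
\Psi=\tau u+x\cdot\nabla W,\qquad \partial_t\Psi=u+Su,\qquad P\Psi=-(D+x\cdot\nabla D)u .
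$$
Since $W(t)\in H^2_{\rm loc}$ and $W=h$ for $r>\tau$, the function $\Psi$ has finite energy. Moreover $\|\partial\Psi(0)\|\lesssim R$. By \eqref{H} and \eqref{le1},
$$
\|\partial\Psi(t)\|+\|Su(t)\|\lesssim\ell_t^4R .
$$

We now compute $\int\nabla\Psi\cdot\nabla u\,dx$. Using $\Delta(x\cdot\nabla W)=(x\cdot\nabla+2)\Delta W$ and integrating by parts, we find
$$
\int\nabla\Psi\cdot\nabla u\,dx=\tau\int|\nabla u|^2dx+\int(r\partial_ru+u)(\partial_tu+Du)\,dx .
$$
The left hand side is $O(\ell_t^4R)$. In the last integral, every term except $r\partial_ru\,\partial_tu$ contributes $O(R)$, because $\|u\|\lesssim R$, $\|\partial u\|\le1$ and $\jb{x}D\lesssim1$. In that term we substitute $\partial_tu=(Su-r\partial_ru)/\tau$. As $r\le\tau$ on the support of $u$, it follows that
$$
\int\Big[\frac{|\nabla_\omega u|^2}{r^2}+\Big(1-\frac{r^2}{\tau^2}\Big)|\partial_ru|^2\Big]dx
\lesssim\ell_t^4\,\frac R\tau .
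$$
Hardy's inequality, applied to $\chi(4r/\tau)u$, then gives
$$
\|r^{-1}u\|^2\lesssim\|\nabla u\|^2_{L^2(r\le\tau/2)}+\tau^{-2}\|u\|^2\lesssim\ell_t^4R/\tau .
$$
Now \eqref{Sob} completes the proof.
\end{proof}

For $3<p\le5$ we choose
$$
m=\frac{3p-5}2>2,\qquad s=\frac32-\frac2{p-1}\in\Big(\frac12,1\Big],
$$
and we define $k$ by \eqref{adm}. Let $X=L^mL^k$ and $Y=L^{\tilde m}L^{\tilde k}$, where
$$
\frac1{\tilde m}=\frac sm,\qquad \frac1{\tilde k}=\frac sk+\frac{1-s}2 .
$$
We have $m=1+(p-1)s$, $m/k=(p-3)/4$ and $(p-1)(1-s)=(5-p)/2$. These relations give
\begin{gather}
\frac p{\tilde m}=s+\frac{1-s}{m'},\qquad \frac p{\tilde k}=\frac s2+\frac{1-s}{k'},\label{ex1}\\
\frac{p-1}{\tilde m}+\frac1m=1,\qquad \frac{p-1}{\tilde k}+\frac1k=\frac12 .\label{ex2}
\end{gather}
Put $Y_*=L^{\tilde m/p}L^{\tilde k/p}$. For $N=1,2,4,\dots$ let
$$
\Omega_N=\{(t,x);\ t\ge0,\ N\le1+t+|x|<2N\}.
$$
We write $I(F)$ for the solution of $Pv=F$ with zero data.

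\begin{lm}\label{blocks}
There are $0<c<1$ and $C>0$ with the following property. If $F$ is supported in $\Omega_{N'}$, then $I(F)=0$ on $\Omega_N$ for $N<N'$, while for $N\ge N'$
\begin{align}
\|I(F)\|_{X(\Omega_N)}&\lesssim\ell_N^C(N'/N)^{c}\|F\|_{L^1L^2},\label{bl1}\\
\|I(F)\|_{Y(\Omega_N)}&\lesssim\ell_N^C(N'/N)^{cs}\|F\|_{Y_*}.\label{bl2}
\end{align}
Moreover, the solution $u^0$ of $Pu^0=0$ with data $(f,g)$ as in Theorem \ref{thG} satisfies
\begin{equation}\label{bl3}
\|u^0\|_{X(\Omega_N)}+\|u^0\|_{Y(\Omega_N)}\lesssim\ell_N^CN^{-cs}.
\end{equation}
\end{lm}

\begin{proof}
The first assertion holds because $t+|x|$ does not decrease along causal curves.

Consider a solution $v$ of $Pv=0$ whose data are given at a time $t'\le R$ and supported in $|x|\le R$, with $R\ge1$. We claim that
\begin{equation}\label{bl4}
\|v\|_{X(\Omega_N\cap\{t\ge t'\})}\lesssim\ell_N^C(R/N)^c\|\partial v(t')\|
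\quad\mbox{for }N\gtrsim R .
\end{equation}
For $N\le8R$ this follows from Lemma \ref{LE}. For $N\ge8R$ we have $t-t'\gtrsim N$ on the part of $\Omega_N$ where $v\ne0$. Lemma \ref{decay} then bounds the $L^\infty L^6$ norm there, with the gain $(R/N)^{1/3}$. We interpolate this by H\"older's inequality with Lemma \ref{LE}, taken for a pair \eqref{adm} whose first exponent lies in $(2,m)$. This proves \eqref{bl4}. Duhamel's formula and Minkowski's inequality now give \eqref{bl1}.

By Lemma \ref{LE}, $I$ maps $L^1L^2$ to $L^mL^k$ on $[0,2N]$, with norm $O(\ell_N^{1/2})$. The reflection $t\mapsto2N-t$ exchanges $P$ and $P^*$, so it conjugates $I$ to its adjoint. Hence $I$ also maps $L^{m'}L^{k'}$ to $L^\infty L^2$, with the same norm. We apply the Riesz--Thorin theorem for mixed norms to this bound and \eqref{bl1}. In view of \eqref{ex1}, the result is \eqref{bl2}.

Finally, split $(f,g)$ by a smooth dyadic partition of unity into pieces supported where $\jb{x}\sim R$. Only the pieces with $R\lesssim N$ influence $\Omega_N$, and each has energy norm $O(1/R)$. By \eqref{bl4}, the corresponding solution is $O(\ell_N^C(R/N)^cR^{-1})$ in $X(\Omega_N)$. By Lemma \ref{decay} it is $O(1)$ in $L^\infty L^2$. H\"older's inequality shows that it is $O(\ell_N^C(R/N)^{cs}R^{-s})$ in $Y(\Omega_N)$. Summing over $R$ we get \eqref{bl3}.
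\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]
Let $\alpha=cs/2$, and consider the Banach space with the norm
$$
\|u\|_*=\sup_NN^\alpha\big(\|u\|_{X(\Omega_N)}+\|u\|_{Y(\Omega_N)}\big).
$$
By H\"older's inequality and \eqref{ex2}, the function $F=|u|^p-|v|^p$ satisfies
\begin{equation}\label{nl}
\|F\|_{L^1L^2(\Omega_N)}+\|F\|_{Y_*(\Omega_N)}
\lesssim N^{-p\alpha}(\|u\|_*+\|v\|_*)^{p-1}\|u-v\|_* .
\end{equation}
Since $p>2$,
$$
\sum_{N'\le N}\ell_N^C(N'/N)^{2\alpha}(N')^{-p\alpha}\lesssim\ell_N^CN^{-2\alpha}\lesssim N^{-\alpha}.
$$
Therefore Lemma \ref{blocks} gives
$$
\|u^0\|_*\lesssim1,\qquad
\|I(|u|^p)-I(|v|^p)\|_*\lesssim(\|u\|_*+\|v\|_*)^{p-1}\|u-v\|_* .
$$
For small $\ve$, the map $u\mapsto\ve u^0+I(|u|^p)$ is thus a contraction on a ball of radius $O(\ve)$. For its fixed point, \eqref{nl} with $v=0$ shows that $|u|^p\in L^1(0,\infty;L^2)$. By the energy inequality, $u$ is a global solution in the sense of Section 2.
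\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelm}{A.\arabic{lm}}
\setcounter{equation}{0}
\setcounter{lm}{0}
\section*{Appendix A: Proof of Lemma \ref{mode}}

We work with $X=e^{-\lambda\xi/2}Z$ and the first equation in \eqref{XY}, for $\lambda$ near $i$. On $[0,1]$ we have $a=0$. Let $X_-$ be the solution on this interval which is regular at $0$ and has $X_-(0)=1$. It is $e^{-\lambda\xi/2}$ times Kummer's function ${}_1F_1(\frac12-\beta;1;\lambda\xi)$. Let $X_+$ be the solution on $[1,\infty)$ given for $\xi\ge2$ by
$$
X_+=e^{-\lambda\xi/2}\,{\sf U}\big(\tfrac{1+\mu}2-\beta,1,\lambda\xi\big).
$$
Both are holomorphic in $(\lambda,\beta)$. We look for a zero of the Wronskian
$$
{\mathcal W}(\lambda,\beta)=X_-(1)X_+'(1)-X_-'(1)X_+(1).
$$

First let $\lambda=i$. The equation becomes
\begin{equation}\label{A1}
-(\xi X')'-\frac\xi4X+\frac i2aX=i\beta X .
\end{equation}
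The condition $X_-(1)=0$ means that $i\beta$ is an eigenvalue of $-\partial_\xi\xi\partial_\xi-\xi/4$ on $(0,1)$, with the Dirichlet condition at $1$. With $\xi=|y|^2/4$, this is the radial part of a self-adjoint Schr\"odinger operator on a disc in $\R^2$. So the entire function $\beta\mapsto X_-(1)$ has zeros, and all of them are purely imaginary. Fix one, $\beta_0$. The corresponding function $X_-$ is real. Let $B\subset\{|\Re\beta|<\delta_0\}$ be a small closed disc centred at $\beta_0$ which contains no other zero.

The next lemma says that the damping acts as a Dirichlet wall.

\begin{lm}\label{wall}
Let $\lambda=i$. As $\mu\to\infty$ we have, uniformly for $\beta\in B$,
$$
|X_+(1)|^2+\int_1^\infty|X_+|^2d\xi=o(1)\,|X_+'(1)|^2 .
$$
\end{lm}

\begin{proof}
Write $X=X_+$, $b=|X(1)X'(1)|$ and $I=\int_1^\infty|X|^2d\xi$. For large $\mu$, by \eqref{Tri}, the integrals below converge and there are no boundary terms at infinity.

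Multiply \eqref{A1} by $\overline X$, integrate over $(1,\infty)$ and take the imaginary part. Then do the same with $\chi(\xi-1)\overline X$ and the real part, writing $2\Re(X'\overline X)=(|X|^2)'$ in the term with $\chi'$. We obtain
$$
\mu\int_1^\infty a_0|X|^2d\xi+\int_1^2|X'|^2d\xi\le C(b+I),
$$
with $C$ independent of $\mu$. For $0<h<1/2$ let $c_h>0$ be the infimum of $a_0$ on $[1+h,\infty)$. Since
$$
\sup_{[1,1+h]}|X|^2\le\frac2h\int_{1+h}^{1+2h}|X|^2d\xi+4h\int_1^2|X'|^2d\xi,
$$
we get
$$
|X(1)|^2+I\le C\Big(h+\frac1{\mu hc_h}\Big)(b+I).
$$
Taking first $h$ small and then $\mu$ large, we find $|X(1)|^2+I=o(1)\,b$. Hence $|X(1)|=o(1)|X'(1)|$, and the lemma follows.
\end{proof}

In particular $X_+'(1)\ne0$ on $B$ for large $\mu$, and ${\mathcal W}(i,\beta)/X_+'(1)$ converges to $X_-(1)$ uniformly on $B$. By Hurwitz's theorem, ${\mathcal W}(i,\cdot)$ is not identically zero and has a zero $\beta_\mu$ with $\beta_\mu\to\beta_0$. For $\beta=\beta_\mu$, let $X$ be the continuation of $X_-$ to $[0,\infty)$. It equals $X_-'(1)X_+/X_+'(1)$ on $[1,\infty)$. By Lemma \ref{wall},
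$$
\int_0^\infty X^2d\xi\longrightarrow\int_0^1X_-(\xi)^2\big|_{\beta=\beta_0}\,d\xi>0
\quad\mbox{as }\mu\to\infty .
$$
We choose $\mu_0\ge3+2\delta_0$ so that, for $\mu\ge\mu_0$, the integral on the left is not zero and $\beta_\mu$ lies in the interior of $B$.

Now fix $\mu\ge\mu_0$ and let $\lambda=i+1/Q$. By Hurwitz's theorem again, ${\mathcal W}(\lambda,\cdot)$ has a zero $\beta$ which tends to $\beta_\mu$ as $Q\to\infty$. Let $X$ be the corresponding solution on $[0,\infty)$ with $X(0)=1$, and put $Z=e^{\lambda\xi/2}X$. As $\Re(\frac{1+\mu}2-\beta)\ge2$, the asymptotics \eqref{Tri} give $|Z|+|\xi Z'|\le C\jb{\xi}^{-2}$, uniformly for large $Q$. By dominated convergence, $\int e^{-\lambda\xi}Z^2d\xi=\int X^2d\xi$ has a non-zero limit as $Q\to\infty$.

Finally, multiplying the first equation in \eqref{XY} by $\overline X/\lambda$ and integrating, we get
$$
\beta\int_0^\infty|X|^2d\xi
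=\int_0^\infty\Big[\frac\xi\lambda|X'|^2+\Big(\frac{\lambda\xi}4+\frac a2\Big)|X|^2\Big]d\xi .
$$
Since $\Re\lambda>0$, this shows that $\Re\beta>0$. Lemma \ref{mode} is proved. \qed

\end{document}
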